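\documentclass[aps,pre,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\I}{\mathbb{I}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Overcoming the critical slowing down in training diffusion models\\ without translational invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generative models promise to sample critical systems without prior knowledge of their slow modes. For the Gaussian $O(n\to\infty)$ model, a second convolutional layer was recently shown to reduce the training time of a diffusion model from $L^2$ to $\log L$, where $L$ is the system size. That mechanism, however, needs translational invariance. Here we obtain a logarithmic training time for \emph{every} covariance matrix, including those of disordered systems. We first prove that fully connected linear networks of any fixed depth need of order $L^2$ steps when trained from the identity with constant, stable learning rates. We then show that training $D$ layers one after the other takes of order $L^{2/D}$ gradient steps, and that no stable schedule of learning rates does better. A depth of order $\log L$ therefore gives a training time of order $\log L$, even with minibatch noise. Once these layers are trained, the score at any diffusion time is learned in a number of steps that does not depend on $L$. For Gaussian fields, both training and generation then reach a prescribed Kullback--Leibler error in polylogarithmically many steps.
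\end{abstract}

\maketitle

\section{Introduction}

Numerical sampling is most expensive where collective behavior is richest. Near a continuous phase transition, the relaxation time of local dynamics grows as a power of the linear size $L$ of the system~\cite{hohenberg}. The classical remedies, such as cluster moves~\cite{swendsen} and Fourier acceleration~\cite{batrouni}, rely on knowing the slow modes in advance. Quenched disorder generally takes that knowledge away.

Diffusion models~\cite{sohl,song} instead learn the slow modes from data, and are now being tested on critical lattice field theories~\cite{tan}. For Gaussian targets, their generation stage is known to escape the ill-conditioning that hampers Langevin dynamics, provided that the score is given~\cite{perbost}. The difficulty then moves to training. Del Bono, Biroli, Charbonneau and Gabri\'e~\cite{delbono} showed that, for the critical $O(n\to\infty)$ model, a one-layer score network needs a training time $L^2$, whereas two convolutional layers need only $\log L$ at each diffusion time. Their analysis treats each Fourier mode separately. Wavelet methods~\cite{guth,marchand} likewise supply the relevant scales from the outset. It has remained open whether gradient descent can overcome the slowing down when the architecture knows nothing about the modes.

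In this work, we answer this question for linear scores. We consider an arbitrary covariance matrix with condition number $\kappa$ (for a massless field, $\kappa\asymp L^2$) and a network of $D$ fully connected linear layers. Our findings, quoted here at fixed accuracy, are as follows.
\begin{itemize}
\item The two-layer speedup does not survive the loss of weight sharing. With constant stable learning rates, training needs $\Omega(\kappa/D)$ steps (Theorem~\ref{th:const}).
\item Training the layers one at a time takes $O(D\kappa^{1/D})$ steps, and hence $O(\log\kappa)$ steps at logarithmic depth (Theorem~\ref{th:cascade}). The result holds in discrete time and tolerates minibatch noise (Theorem~\ref{th:noise}).
\item This tradeoff is optimal. At fixed depth, every stable schedule needs $\Omega(\kappa^{1/D})$ steps (Theorem~\ref{th:lower}).
\item A single trunk, trained once, serves all diffusion times. Each of them then costs a number of steps independent of $\kappa$ (Theorem~\ref{th:readout}). This improves on Ref.~\cite{delbono} for clean systems as well, and yields an end-to-end sampling guarantee (Corollary~\ref{co:gen}).
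\end{itemize}

These results also bear on the theory of linear networks. Layer-wise training is an old idea~\cite{fahlman,bengio}, and identity initialization is well studied~\cite{bartlett}. The closest analysis is that of Shin~\cite{shin}, who updates one layer at a time with curvature-normalized learning rates. The contraction per step obtained there is $1-O(1/\kappa)$, which leaves the slowing down in place. Other studies address the acceleration of gradient flow by depth~\cite{saxe,arora,watanabe}, or the effect of anisotropic inputs on the curvature of the loss~\cite{zhao,sharpness}. A logarithmic dependence on $\kappa$ is classical if one may change the \emph{optimizer}, as in the Schulz iteration for matrix inversion~\cite{schulz} and the related equivariant whitening rule~\cite{cardoso}. Our recursion is akin to these, but it is produced by ordinary gradient steps on the score matching loss. To our knowledge, neither the law $\kappa^{1/D}$ nor its optimality has been obtained before.

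Section~\ref{sec:back} describes the setting. Section~\ref{sec:const} treats constant learning rates, and Sec.~\ref{sec:cascade} layer-by-layer training. Section~\ref{sec:trunk} considers the full range of diffusion times and the generation of configurations. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Background}\label{sec:back}

\subsection{Disordered Gaussian fields and critical slowing down}

In the limit $n\to\infty$, each component of the $O(n)$ model on $N$ sites is a Gaussian field with action $\frac12\varphi^\tp A\varphi$ and covariance $A^{-1}$. We take $A$ to be any positive definite matrix, unknown to the learner.

A useful example is the massless random-bond field on a $d$-dimensional torus of side $L$. Here $A=-\nabla\cdot(a\nabla)$, the couplings $a$ lie between two positive constants, and the zero mode is removed. By the min--max principle, the eigenvalues of $A$ are within constant factors of those of the clean Laplacian. The condition number is therefore of order $L^2$, and consecutive eigenvalues have a bounded ratio. The eigenvectors, however, depend on the disorder, so a convolution cannot in general represent the score.

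\subsection{Diffusion models}

The forward Ornstein--Uhlenbeck process turns the data into a field $\varphi_t$. The rescaled field $e^t\varphi_t$ is the data plus white noise of variance $e^{2t}-1$. We denote by $C$ its covariance at the smallest diffusion time of interest. Later times then correspond to $C_s=C+s\I$ with $s>0$. We choose units in which the smallest eigenvalue of $C$ is $1$ and the largest is $\kappa$. We denote by $\rho$ the largest ratio between consecutive distinct eigenvalues.

For a linear score $F(\varphi)=-S\varphi$, an integration by parts~\cite{hyvarinen} reduces the score matching loss, up to a constant, to
\begin{equation}\label{eq:loss}
\mathcal L(S)=\tfrac12\big\langle\|S\varphi\|^2\big\rangle-\tr S=\tfrac12\tr(SCS^\tp)-\tr S .
\end{equation}
Its minimizer $C^{-1}$ is the exact score kernel for Gaussian data. For other centered data it gives the best linear score, and our results on training apply to that case too.

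\subsection{Architecture and error in the score}

We model the kernel with $D$ fully connected $N\times N$ layers,
\begin{equation}\label{eq:net}
S=u_0\,W_D\cdots W_1,\qquad W_\ell=\I\ \text{ at initialization},
\end{equation}
where $u_0>0$ is a fixed gain. Each layer has its own learning rate $\eta_\ell\ge0$. An imbalanced initialization $W_\ell=a_\ell\I$ with $a_\ell>0$ is covered, because the $a_\ell$ can be absorbed into $u_0$ and the $\eta_\ell$.

The total score error is a poor diagnostic of critical behavior~\cite{delbono}. We therefore use the relative error
\begin{equation}
E=\I-C^{1/2}SC^{1/2}.
\end{equation}
A small operator norm $\|E\|$ means that every mode has been learned to small relative error. The training time $T$ is the total number of gradient steps.

\section{Fully connected network with constant learning rates}\label{sec:const}

\subsection{Gradient-descent dynamics}

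Let $P_\ell=u_0W_{\ell-1}\cdots W_1$ and $Q_\ell=W_D\cdots W_{\ell+1}$, and let a prime denote an updated quantity. A gradient step is
\begin{equation}\label{eq:gd}
W_\ell'=W_\ell+\eta_\ell\,Q_\ell^\tp(\I-SC)P_\ell^\tp .
\end{equation}
All layers therefore remain functions of $C$. Write $w_\ell,p_\ell,q_\ell,u$ for the eigenvalues of $W_\ell,P_\ell,Q_\ell,S$ on the mode of variance $c$. Then
\begin{equation}\label{eq:mode}
w_\ell'=w_\ell+\eta_\ell\,p_\ell q_\ell\,(1-cu),\qquad u=p_\ell w_\ell q_\ell .
\end{equation}

These mode equations are the same as for a convolutional network, but their stability is different. Consider $S=W_2W_1$ with a common rate $\eta$, near the balanced solution $W_1=W_2=C^{-1/2}$. To first order, a perturbation evolves as $\delta S'=\delta S-\eta(\delta S+C^{-1}\delta S\,C)$. In the eigenbasis of $C$,
\begin{equation}
\delta S_{ij}'=\Big[1-\eta\Big(1+\frac{c_j}{c_i}\Big)\Big]\delta S_{ij}.
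\end{equation}
Diagonal elements all relax at the same rate, which is the mechanism of Ref.~\cite{delbono}. A convolutional network has no other elements. A fully connected one does, and for $\eta$ of order one it amplifies some of them by a factor of order $\kappa$ \emph{at each step}.

In general, the loss is quadratic in each single layer, with largest curvature
\begin{equation}\label{eq:lambda}
\lambda_\ell=\|Q_\ell\|^2\,\|P_\ell CP_\ell^\tp\|=\Big(\max_c q_\ell(c)^2\Big)\Big(\max_c c\,p_\ell(c)^2\Big).
\end{equation}
Fix a constant $\Gamma\ge1$. We call a run \emph{stable} if, at every iterate,
\begin{itemize}
\item[(S1)] $\eta_\ell\lambda_\ell\le\Gamma$ for every layer;
\item[(S2)] no mode overshoots its target, i.e., $cu(c)\le1$ for every eigenvalue $c$.
\end{itemize}
For $\Gamma=2$, (S1) is the usual threshold beyond which a minimizer is linearly unstable. Both conditions follow from the standard hypothesis of the descent lemma.\footnote{Suppose that $u_0\le1/\kappa$ and that, along each step, the Hessian scaled on both sides by the square roots of the rates is at most one. Its diagonal blocks give (S1) with $\Gamma=1$. Along a step parametrized by $\theta\in[0,1]$, the loss $f=(1-cu)^2/2c$ of one mode obeys $f''(\theta)\le-f'(0)$. Either that mode does not move, or $f'<0$ for $\theta<1$. In both cases $1-cu$ does not change sign, which gives (S2).} Under (S2), $u_0\le1/\kappa$, and all the $w_\ell(c)$ are nondecreasing in time.

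\subsection{Critical slowing down at every depth}

\begin{theorem}\label{th:const}
Let $\kappa\ge3$. A stable run with time-independent rates $\eta_1,\dots,\eta_D$ that ends with $\|E\|\le1/2$ has
\[
T\ge\frac{\kappa}{16\,\Gamma D}.
\]
\end{theorem}

\begin{proof}
Let $w_\ell$ and $u$ refer to the mode $c=1$. By Eq.~\eqref{eq:mode} and (S2),
\[
w_\ell'^2-w_\ell^2\le2w_\ell'(w_\ell'-w_\ell)\le2\eta_\ell\,u\,\frac{w_\ell'}{w_\ell}\le2\eta_\ell u'\le2\eta_\ell .
\]
At the final iterate we thus have $w_\ell^{-2}\ge1-2\eta_\ell T/w_\ell^2$.

Set $\Pi_\ell=\prod_{j\le\ell}w_j^{-2}$ at that iterate. Since $u\ge1/2$, we have $q_\ell(1)^2\ge\Pi_{\ell-1}/(4u_0^2w_\ell^2)$. We also have $p_\ell(\kappa)\ge u_0$. Equation~\eqref{eq:lambda} then gives $\lambda_\ell\ge\kappa\Pi_{\ell-1}/(4w_\ell^2)$, and (S1) yields
\[
\Pi_\ell\ge\Pi_{\ell-1}-\frac{2\eta_\ell T\,\Pi_{\ell-1}}{w_\ell^2}\ge\Pi_{\ell-1}-\frac{8\Gamma T}{\kappa}.
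\]
The claim follows from $\Pi_0=1$ and $\Pi_D=u_0^2/u^2\le4/\kappa^2\le1/2$.
\end{proof}

\subsection{Summary}

Without weight sharing, a network of fixed depth trained with constant stable rates is as slow as a single layer. The obstruction is that the lower layers must remain stable after the upper ones have grown. This suggests training the lower layers first and then freezing them.

\section{Layer-by-layer training}\label{sec:cascade}

\subsection{Gradient-descent dynamics}

We take $u_0=1/\kappa$ and proceed in stages $\ell=1,\dots,D$. In stage $\ell$, only $W_\ell$ is trained, for $m\ge5$ steps, with any rate such that
\begin{equation}\label{eq:rule}
\tfrac14\le\eta_\ell\|P_\ell\|\le\tfrac12 .
\end{equation}
We call this schedule the \emph{cascade}. Its training time is $T=Dm$. It uses no information on the eigenvectors of $C$, and an upper bound on $\kappa$ can be used in place of $\kappa$.

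During stage $\ell$ the upper layers equal the identity, so each step is
\begin{equation}\label{eq:step}
S'=S+\eta_\ell(\I-SC)P_\ell^\tp P_\ell .
\end{equation}
The matrix $P_\ell$ is the kernel learned in the earlier stages. Let $x=cp_\ell(c)$ be the fraction of the target that mode $c$ has reached. The whole stage acts as
\begin{equation}\label{eq:stage}
1-x'=(1-x)(1-k_\ell)^m,\qquad k_\ell(c)=\eta_\ell\,c\,p_\ell(c)^2 .
\end{equation}
Set $H_\ell=1/\|P_\ell\|$, so that $H_1=\kappa$. The analysis below uses only a weaker form of Eq.~\eqref{eq:rule}, namely
\begin{equation}\label{eq:window}
H_\ell/5\le\eta_\ell\le2H_\ell/3 .
\end{equation}
If $x\le1$ for all modes, then $\lambda_\ell=\max_c cp_\ell^2\le1/H_\ell$. Hence $k_\ell\le\eta_\ell\lambda_\ell\le2/3$, and $x$ increases without exceeding one. By induction, the cascade is stable with $\Gamma=1$.

The next lemma shows that $P_\ell$ is comparable to $(C+H_\ell)^{-1}$, the score kernel at noise variance $H_\ell$, and that $H_\ell$ decreases geometrically. Depth thus plays the role of a renormalization scale.

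\begin{lemma}\label{le:front}
Under Eq.~\eqref{eq:window}, for every eigenvalue $c$,
\begin{gather}
\max(c,H_\ell)\le1/p_\ell(c)\le H_\ell+2c,\label{eq:profile}\\
\frac{H_\ell}{1+m}\le H_{\ell+1}\le H_\ell,\qquad H_\ell\le1+\kappa\Big(1+\frac m{15}\Big)^{1-\ell}.\label{eq:H}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in Eq.~\eqref{eq:profile} follows from $x\le1$ and the definition of $H_\ell$. The inequality $H_{\ell+1}\le H_\ell$ follows from $x'\ge x$.

Drop the stage index, and let $v=1/p(c)$, $\mu=m\eta$ and $f(v)=v^2/(v+\mu)$. Inserting $1-mk\le(1-k)^m\le(1+mk)^{-1}$ in Eq.~\eqref{eq:stage} gives
\begin{equation}\label{eq:sandwich}
f(v)\le v'\le f(v)+\frac{\mu c}{v+\mu}.
\end{equation}
Because $f$ is increasing, $H'\ge f(H)\ge H/(1+m)$.

Next, $f(v)-f(H)=(1-\alpha)(v-H)$ with $\alpha=\mu^2/[(v+\mu)(H+\mu)]\in[0,1]$. Therefore
\[
v'-H'\le(1-\alpha)(v-H)+\alpha\,c\,(1+H/\mu).
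\]
Since $H/\mu\le5/m\le1$, the bound $v-H\le2c$ is preserved. It holds initially, when $v=H$.

Finally, the upper bound in Eq.~\eqref{eq:sandwich} can be written as $v'-c\le(v-c)\,v/(v+\mu)$. For $c=1$ we have $v\le H+2\le3H$ and $\mu\ge mH/5$. Thus $v-1$ shrinks by at least a factor $1+m/15$ per stage. Since $H\le v$, this completes Eq.~\eqref{eq:H}.
\end{proof}

\subsection{Training time}

\begin{theorem}\label{th:cascade}
For every covariance $C$, every depth $D$ and every $m\ge5$, the cascade ends with
\begin{equation}\label{eq:main}
\|E\|\le\exp\Big[-\min\Big\{\frac{\sqrt m}{50},\ \frac{(m/15)^D}{6\kappa}\Big\}\Big].
\end{equation}
At fixed accuracy, $T=O(D\kappa^{1/D})$ steps therefore suffice. For $D=\lceil\log\kappa\rceil$, this is $T=O(\log\kappa)$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:stage}, the final error of mode $c$ is at most $\exp(-m\max_\ell k_\ell)$. By Eqs.~\eqref{eq:window} and \eqref{eq:profile},
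\[
mk_\ell\ge\frac m5\,\frac{cH_\ell}{(H_\ell+2c)^2}\ge\frac m{45}\min\Big(\frac c{H_\ell},\frac{H_\ell}c\Big).
\]
Suppose first that $H_D\le c$. Since $H_1\ge c$ and consecutive $H_\ell$ differ by at most a factor $1+m$, some $H_\ell$ lies within a factor $\sqrt{1+m}$ of $c$. For that stage, $mk_\ell\ge\sqrt m/50$.

Suppose instead that $H_D>c$. Equation~\eqref{eq:H} gives $H_D\le2\max\{1,\kappa(m/15)^{1-D}\}$, so
\[
mk_D\ge\frac m{45H_D}\ge\min\Big\{\frac m{90},\frac{(m/15)^D}{6\kappa}\Big\}.
\]
Since $m/90\ge\sqrt m/50$, Eq.~\eqref{eq:main} follows.
\end{proof}

\subsection{Optimality}

One might hope to do better by revisiting layers, by training several at once, or by tuning the rates to the covariance. The following bounds, proved in App.~\ref{app:lower}, allow for all of these.

\begin{theorem}\label{th:lower}
Let $\kappa\ge3$. Consider any run of Eq.~\eqref{eq:gd}, with rates that depend arbitrarily on the layer, the step and $C$, that ends with $\|E\|\le1/2$.
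\begin{itemize}
\item[(a)] If the run is stable, then $\displaystyle T\ge\frac{(\kappa/6)^{1/D}}{1100\,\rho\,\Gamma D^3}$.
\item[(b)] If it satisfies only (S2), then $\displaystyle T\ge\frac{\log(\kappa/2)}{\log(72\rho D^3)}$.
\end{itemize}
\end{theorem}

For bounded $\rho$ and fixed $D$, part (a) matches Theorem~\ref{th:cascade}. It also shows that a polylogarithmic training time requires $D=\Omega(\log\kappa/\log\log\kappa)$. By Theorem~\ref{th:cascade}, a depth of that order is enough.

Part (b) uses only the mode equations, so it also applies to convolutional networks. Reference~\cite{delbono} left open the behavior of imbalanced networks with more than two layers. Within the class considered here, no fixed depth and no imbalance improves on $\log L$.

\subsection{Finite data and minibatch noise}

With a fixed dataset, Theorem~\ref{th:cascade} applies to the empirical covariance $\hat C$. For Gaussian data, $O(N/\varepsilon^2)$ configurations give $\|C^{-1/2}\hat CC^{-1/2}-\I\|\le\varepsilon$ with probability at least $1-2e^{-N}$, whatever the value of $\kappa$~\cite[Thm.~4.6.1]{vershynin}.

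Fresh minibatches are a more demanding test, because they excite the off-diagonal elements that destabilize the two-layer network. Suppose that each step evaluates the average in Eq.~\eqref{eq:loss} on a new batch. The covariance $C$ is then replaced by $C^{1/2}(\I+\Xi)C^{1/2}$, where $\Xi$ changes from step to step.

\begin{theorem}\label{th:noise}
Suppose that $\|\Xi\|_F\le\delta\le(6m^2D)^{-2}$ at every step, where $\|\cdot\|_F$ is the Frobenius norm. Then the cascade satisfies Eq.~\eqref{eq:main} with $6m^2D\delta$ added to the right-hand side.
\end{theorem}

The proof, in App.~\ref{app:noise}, identifies a norm in which the linearized dynamics never expands. For Gaussian batches of size $M$, the mean of $\|\Xi\|_F^2$ is $N(N+1)/M$. By Markov's inequality, the hypothesis holds with probability at least $0.99$ once $M\ge100\,TN(N+1)/\delta^2$. At logarithmic depth, the batch size therefore depends on $\kappa$ only through a power of $\log\kappa$.

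\subsection{Summary}

For the critical random-bond field, the optimal training time of $D$ fully connected layers scales as $L^{2/D}$. One layer needs $L^2$ steps, two layers need $L$, and a depth of order $\log L$ brings the time down to $\log L$. In contrast with the convolutional case, each additional layer lowers the exponent.

\section{One trunk for all diffusion times}\label{sec:trunk}

\subsection{Training the read-outs}

By Lemma~\ref{le:front}, the feature $P_\ell\varphi$ mainly carries the modes with variance near $H_\ell$. Together, these features form a multiscale decomposition of the field. It is analogous to a wavelet frame~\cite{guth,marchand}, but it is learned and adapts to the disorder. We now read the score from it.

Run the cascade once, with $m=5$ and $D=1+\lceil\log\kappa/\log(4/3)\rceil$, and freeze it. Select a subset of the layers as follows: keep the first, and then keep each layer whose rate is at most half that of the last one kept. For a noise variance $0\le s\le\eta_1$, let $\mathcal I_s$ be the set of kept layers with $\eta_\ell\ge s$, and set
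\begin{equation}\label{eq:readout}
S^{(s)}=\sum_{\ell\in\mathcal I_s}V_\ell P_\ell .
\end{equation}
The matrices $V_\ell$ start at zero. They are trained together, with rates $\eta_\ell/50$, on the loss for $C_s$. For $s>\eta_1$, we train a single layer from zero with rate $1/(\kappa+s)$. The error $E^{(s)}$ and the minibatch noise are now defined with $C_s$ in place of $C$.

\begin{theorem}\label{th:readout}
There are absolute constants $\gamma,\delta_0>0$ with the following property. Suppose that $\|\Xi\|_F\le\delta_0/D^2$ while the trunk is trained, and that $\|\Xi\|_F\le\delta\le\delta_0$ while the read-out is trained. Then, for every $s\ge0$, after $T_s$ steps on the read-out,
\begin{equation}
\|E^{(s)}\|\le e^{-\gamma T_s}+\frac\delta\gamma,\qquad
\|E^{(s)}\|_F\le\sqrt N\,e^{-\gamma T_s}+\frac\delta\gamma .
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:readout}. With $\delta$ of order $\varepsilon$, learning the score at $n_s$ diffusion times to relative error $\varepsilon$ takes
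\begin{equation}\label{eq:total}
O\big(\log\kappa+n_s\log(1/\varepsilon)\big)
\end{equation}
steps in total. The logarithm of the system size is paid once, rather than at each diffusion time.

\subsection{Generation (denoising)}

Let the target be Gaussian with covariance $C$. The exact backward flow from noise variance $s$ to $s-h$ multiplies the field by $(\I-hC_s^{-1})^{1/2}$. We replace this matrix by $\pi(hS^{(s)})$, where $\pi(x)$ is the Taylor polynomial of $\sqrt{1-x}$ of degree $n_\pi$. Each backward step then uses $n_\pi$ calls to the learned score.

We start from white noise of variance $s_0=\kappa\sqrt N/\varepsilon$. We halve the variance until it is at most one, and then take a last step to zero.

\begin{corollary}\label{co:gen}
Let $0<\varepsilon\le1/10$ and $\Lambda=\log(\kappa N/\varepsilon)$. Training takes $O(\Lambda^2)$ gradient steps in total, on batches of size $O(N^2\Lambda^6/\varepsilon^2)$, and each configuration takes $O(\Lambda^2)$ calls to the score. With probability at least $0.99$ over the batches, the Kullback--Leibler divergence of the generated distribution from the target is $O(\varepsilon^2)$.
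\end{corollary}

The proof is in App.~\ref{app:gen}.

\subsection{Fourier space implementation}

For a translationally invariant system, every layer can be a convolution, applied in Fourier space as in Ref.~\cite{delbono}. All matrices above are then diagonal. The proofs of Theorems~\ref{th:noise} and \ref{th:readout} hold with the operator norm in place of the Frobenius norm, so Gaussian batches of size $O(\delta^{-2}\log(NT))$ suffice.

A forward pass costs $O(N\log N+ND)=O(N\log N)$ operations, as for two layers. At this same cost, Eq.~\eqref{eq:total} replaces the $n_s\log L$ steps needed to train a separate two-layer network at each diffusion time.

\section{Conclusions}\label{sec:concl}

We have shown that the critical slowing down in training a linear score can be overcome without translational invariance, and without any other knowledge of the slow modes. The resources needed differ from those of the clean case. Two layers no longer suffice, and neither do constant learning rates. Depth and progressive freezing together give the optimal law $L^{2/D}$, and a logarithmic training time at logarithmic depth. The resulting trunk then makes the training at each diffusion time independent of the system size.

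The scope of these statements should be kept in mind. The lower bounds concern chains of square layers, initialized at multiples of the identity, under the stated stability conditions. They do not cover random initializations, skip connections or runs that overshoot. The upper bounds count gradient steps, and their constants are not optimized. A fully connected forward pass costs $O(DN^2)$ operations, so the cascade is not meant to compete with direct inversion of a known Gaussian covariance. For non-Gaussian data, it learns only the best linear score.

Two directions appear natural. The first is to make the layers sparse for disordered systems with local interactions, so that the forward pass has nearly linear cost. The second is to attach nonlinear read-outs to the learned multiscale features, as a route to the $O(n)$ model at finite $n$.

\appendix

\section{Lower bounds for arbitrary schedules}\label{app:lower}

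\subsection{Modes move together until they approach their target}

Set $\beta=1/(36D^3)$. Fix an eigenvalue $c\ge2$, and define
\[
r_\ell=\log\frac{w_\ell(1)}{w_\ell(c)},\qquad r=\sum_\ell r_\ell,\qquad y=c\,u(1).
\]
Under (S2), $y$ is nondecreasing in time.

\begin{lemma}\label{le:track}
Assume (S2). Up to and including the first iterate at which $y>\beta$, we have $r_\ell\ge0$ for all $\ell$, and $r\le1/2$.
\end{lemma}

\begin{proof}
Initially $r_\ell=0$. We proceed by induction, and consider a step from an iterate at which $y\le\beta$. Let $g_\ell=\log[w_\ell'(1)/w_\ell(1)]\ge0$ and $\theta_\ell=1-e^{-g_\ell}$. Equation~\eqref{eq:mode} gives
\[
e^{-r_\ell'}=(1-\theta_\ell)\,e^{-r_\ell}+\theta_\ell\,e^{-(r-r_\ell)}\,\frac{1-cu(c)}{1-u(1)} .
\]
We have $cu(c)=ye^{-r}$, which lies between $u(1)$ and $y$. The last fraction therefore lies in $[e^{-2y},1]$. It follows that $r_\ell'\ge0$ and, by convexity of the exponential,
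\begin{equation}\label{eq:rrec}
r_\ell'\le(1-\theta_\ell)\,r_\ell+\theta_\ell\,(r-r_\ell+2y).
\end{equation}

We bound this recursion by a continuous flow for variables $b_1,\dots,b_D$ and $\zeta$. It starts from $b_\ell=0$, with $\zeta$ equal to the initial value of $y$. Each gradient step is replaced by $D$ consecutive time intervals of lengths $g_1,\dots,g_D$. In the $\ell$th interval, the $b_j$ with $j\ne\ell$ are held fixed, and
\[
\dot b_\ell=(b-2b_\ell+2\zeta)_+,\qquad\dot\zeta=\zeta,\qquad b=\sum_jb_j .
\]
Then $\zeta=y$ at the end of each step.

Suppose that $b_j\ge r_j$ for all $j$ at the start of a step. All variables are nondecreasing, so $\dot b_\ell\ge(r-r_\ell+2y)-b_\ell$ in the $\ell$th interval, with $r$, $r_\ell$ and $y$ evaluated at the start of the step. Integrating and comparing with Eq.~\eqref{eq:rrec} gives $b_\ell\ge r_\ell'$ at its end. The $b_\ell$ thus dominate the $r_\ell$ throughout.

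Now let $\Psi=b+D^{-1}\max_jb_j$. If the moving variable $b_\ell$ is not maximal, then $\dot\Psi\le b+2\zeta$. If it is maximal, then $b_\ell\ge b/D$, and
\[
\dot\Psi\le(1+1/D)\big[(1-2/D)_+\,b+2\zeta\big]\le b+4\zeta .
\]
Since $\Psi\ge(1+D^{-2})\,b$, in both cases the ratio $\chi=\Psi/\zeta$ obeys $\dot\chi\le4-\chi/(1+D^2)$ almost everywhere. Hence $\chi\le4(1+D^2)\le8D^2$.

At the start of the step under consideration, we therefore have $r\le8D^2y\le8D^2\beta$. Summing Eq.~\eqref{eq:rrec} over $\ell$ gives $r'\le r+D(r+2y)\le18D^3\beta=1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}(a)}

Let $R=1100\,\Gamma D^3T$, and suppose that $\kappa\ge6(\rho R)^D$. Set $\sigma_0=\kappa$, and let $\sigma_j$ be the largest eigenvalue not exceeding $\sigma_{j-1}/R$. Then $\sigma_j\ge\sigma_{j-1}/(\rho R)$, so $\sigma_1,\dots,\sigma_D$ exist and $\sigma_D\ge6$.

We claim that, at all iterates and for $j=0,\dots,D$,
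\begin{equation}\label{eq:claim}
\prod_{\ell\le j}w_\ell(1)\le e\prod_{\ell\le j}w_\ell(\sigma_j).
\end{equation}
In words, the first $j$ layers cannot tell the mode $\sigma_j$ from the mode $1$. The claim is trivial for $j=0$. Assume that it holds for all indices below $j$. For $\ell\le j$ it gives $p_\ell(\sigma_{\ell-1})\ge p_\ell(1)/e$, so (S1) and Eq.~\eqref{eq:lambda} imply
\[
\eta_\ell\,p_\ell(1)^2q_\ell(1)^2\le\Gamma e^2/\sigma_{\ell-1}.
\]

Apply Lemma~\ref{le:track} with $c=\sigma_j$. Up to and including the first iterate with $u(1)>\beta/\sigma_j$, the ratio of the two products in Eq.~\eqref{eq:claim} is at most $e^{1/2}$. At each later step, the right-hand product does not decrease. By Eq.~\eqref{eq:mode}, the logarithm of the left-hand product increases by at most
\[
\sum_{\ell\le j}\frac{\eta_\ell\,p_\ell(1)^2q_\ell(1)^2}{u(1)}
\le\frac{\Gamma e^2}{\beta}\sum_{\ell\le j}\frac{\sigma_j}{\sigma_{\ell-1}}
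\le\frac{2\Gamma e^2}{\beta R}\le\frac1{2T}.
\]
There are at most $T$ such steps, which proves the claim.

For $j=D$, Eq.~\eqref{eq:claim} and (S2) give $u(1)\le e\,u(\sigma_D)\le e/6<1/2$. This contradicts $\|E\|\le1/2$. Hence $\kappa<6(\rho R)^D$, which is the stated bound.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:lower}(b)}

Let $a=2\rho/\beta=72\rho D^3$ and $u=u(1)$. We show that each step obeys $u'\le a\max(u,1/\kappa)$.

If $u\ge1/a$, this follows from $u'\le1$. If $\kappa u\le\beta$, Lemma~\ref{le:track} with $c=\kappa$ and (S2) give $u'\le e^{1/2}/\kappa$. In the remaining case $2\rho<\beta/u<\kappa$, and the largest eigenvalue $c\le\beta/u$ satisfies $c\ge\beta/(\rho u)>2$. The lemma then gives $u'\le e^{1/2}/c\le au$.

Since $u_0\le1/\kappa$, we conclude that $1/2\le a^T/\kappa$.\hfill$\square$

\section{Dependence of the error on minibatch noise}\label{app:noise}

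Here we prove Theorem~\ref{th:noise}. We work in a fixed eigenbasis of $C$ and write $X=C^{1/2}SC^{1/2}$.

Consider one stage, with rate $\eta$, frozen input map $P$ and initial value $X$. Define
\[
K=\eta\,C^{1/2}P^\tp PC^{1/2}=\eta\,X^\tp C^{-1}X,\qquad B=\I-K .
\]
The noisy version of Eq.~\eqref{eq:step} is $X_{j+1}=X_jB+K-X_j\Xi_jK$, with $X_0=X$. The stage therefore ends at
\begin{equation}\label{eq:noisystage}
X'=\I-(\I-X)B^m-\sum_{j=0}^{m-1}X_j\Xi_jKB^{m-1-j}.
\end{equation}

Bars denote the noise-free run that uses the same numerical rates as the noisy one. The matrices $\bar X$ and $\bar K$ are diagonal, with entries $x_i$ and $k_i$. We parametrize the deviation at the start of each stage as
\begin{equation}\label{eq:Z}
X=\bar X+\bar XZ\bar X,\qquad
z=\|Z\|_*=\Big(\sum_{i,j}\max\big(|Z_{ij}|,|Z_{ji}|\big)^2\Big)^{1/2}.
\end{equation}
Note that $\|Z\|_F\le\|Z\|_*\le\sqrt2\|Z\|_F$.

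Assume that $z\le1/5$ at this stage and all earlier ones. Since $\|C^{-1/2}\bar X\|^2\le\|\bar P\|$, we have $\|P-\bar P\|\le z\|\bar P\|$. Equation~\eqref{eq:rule} for the noisy run thus implies Eq.~\eqref{eq:window} for the noise-free one. In particular, $0<\bar X\le\bar X'\le\I$.

The diagonal matrix $J=\eta\bar P$ satisfies $\bar K=J\bar X$ and $\|J\|\le2/3$. Direct substitution gives
\[
K=(\I+Z\bar X)^\tp\bar K(\I+Z\bar X)=\bar K+G,\qquad
G=\bar X\Theta\bar X,\qquad
\Theta=JZ+Z^\tp J+Z^\tp\bar KZ .
\]
It follows that
\begin{equation}\label{eq:aux}
0\le K\le\I,\qquad\|\Theta\|_F\le\tfrac32z,\qquad\|K\bar X^{-1}\|=\|J+\bar X\Theta\|\le1 .
\end{equation}

Apart from the noise sum in Eq.~\eqref{eq:noisystage}, the difference $X'-\bar X'$ equals
\begin{equation}\label{eq:diff}
\bar XZ\bar XB^m+(\I-\bar X)(\bar B^m-B^m).
\end{equation}
We expand it with the exact identities
\begin{align*}
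B^m&=\bar B^m-\sum_{a+b=m-1}B^aG\bar B^b,\\
\bar B^m-B^m&=\sum_{a+b=m-1}\bar B^aG\bar B^b-\sum_{a+b+e=m-2}\bar B^aGB^bG\bar B^e,
\end{align*}
where all summation indices are nonnegative integers. This splits $Z'=\bar X'^{-1}(X'-\bar X')\bar X'^{-1}$ into a linear part, a nonlinear part and a noise part.

\subsection{Linear part}

Let $\Phi_i=1-(1-k_i)^m$, so that $x_i'=x_i+(1-x_i)\Phi_i$. Let $\Phi_{ij}=\sum_{a+b=m-1}(1-k_i)^a(1-k_j)^b$. The part of $Z'$ that is linear in $Z$ is
\[
Z^{\rm lin}_{ij}=\frac{x_ix_j}{x_i'x_j'}\Big[(1-\Phi_j)Z_{ij}+(1-x_i)\,\Phi_{ij}\,(J_iZ_{ij}+J_jZ_{ji})\Big].
\]
All its coefficients are nonnegative. From $\Phi_{ij}\le\Phi_i/k_i$ and $k_i=J_ix_i$ we get $\Phi_{ij}J_i\le\Phi_i/x_i$, and likewise $\Phi_{ij}J_j\le\Phi_j/x_j$. The sum of the coefficients is therefore at most
\[
\frac{x_ix_j(1-\Phi_j)+(1-x_i)(\Phi_ix_j+x_i\Phi_j)}{x_i'x_j'}
=1-\frac{x_i^2\Phi_j+(1-x_i)(1-x_j)\Phi_i\Phi_j}{x_i'x_j'}\le1 .
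\]
Hence $|Z^{\rm lin}_{ij}|\le\max(|Z_{ij}|,|Z_{ji}|)$, and $\|Z^{\rm lin}\|_*\le z$.

\subsection{Nonlinear part}

Each remaining term of Eq.~\eqref{eq:diff} has a factor $\bar X$ at both ends, once diagonal matrices are commuted. These factors absorb the weights, because $\|\bar X'^{-1}\bar X\|\le1$.

There are $m$ terms containing $Z^\tp\bar KZ$, $m$ terms containing $Z$ and $G$, and at most $m^2/2$ terms containing $G$ twice. By Eq.~\eqref{eq:aux}, their total contribution to $\|Z'\|_F$ is at most
\[
\Big(m+\tfrac32m+\tfrac98m^2\Big)z^2\le2m^2z^2,
\]
where we used $m\ge5$.

\subsection{Noise part}

The recursion for $X_j$ and Eq.~\eqref{eq:aux} give $\|\bar X^{-1}X_{j+1}\|\le(1+\delta)\|\bar X^{-1}X_j\|+1$. Since $\|\bar X^{-1}X_0\|\le1+z$ and $m\delta\le1/2$, we obtain $\|\bar X^{-1}X_j\|\le2m$ for $j<m$. Because $K$ commutes with $B$, we also have $\|KB^a\bar X^{-1}\|\le1$ for all $a\ge0$. The noise sum thus contributes at most $2m^2\delta$ to $\|Z'\|_F$.

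Combining the three parts gives $z'\le z+3m^2(z^2+\delta)$. Initially $z=0$. As long as $z\le6m^2D\delta$, the hypothesis on $\delta$ ensures that $z^2\le\delta$ and $z\le1/5$, and the next stage adds at most $6m^2\delta$. By induction,
\begin{equation}\label{eq:zbound}
z\le6m^2D\delta
\end{equation}
at the start and end of every stage. Finally, $\|X-\bar X\|\le z$, and Theorem~\ref{th:cascade} applies to the noise-free run.\hfill$\square$

\section{Read-outs and generation}

\subsection{Proof of Theorem~\ref{th:readout}}\label{app:readout}

Let $s\le\eta_1$. A gradient step on the read-outs in Eq.~\eqref{eq:readout} gives
\begin{equation}\label{eq:Erec}
E'=E(\I-\mathcal K)+(\I-E)\,\Xi\,\mathcal K,\qquad
\mathcal K=\frac1{50}\sum_{\ell\in\mathcal I_s}\eta_\ell\,C_s^{1/2}P_\ell^\tp P_\ell C_s^{1/2}.
\end{equation}
We show that $\mathcal K$ is well conditioned, starting with the noise-free trunk of App.~\ref{app:noise}.

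By Eqs.~\eqref{eq:window} and \eqref{eq:H}, $\eta_{\ell+1}\ge\eta_\ell/20$ and $H_D\le2$. Consecutive kept rates therefore decrease by a factor between $2$ and $40$. The first is at least $\kappa/5$, and the last is at most $2\eta_D\le8/3$.

Fix an eigenvalue $c$, and set $y_\ell=(c+s)/\eta_\ell$. For $\eta_\ell\ge s$, Eqs.~\eqref{eq:window} and \eqref{eq:profile} give
\[
\tfrac13(\eta_\ell+c+s)\le1/p_\ell(c)\le5(\eta_\ell+c+s).
\]
Consequently,
\[
\frac1{25}\,\frac{y_\ell}{(1+y_\ell)^2}\le\eta_\ell\,(c+s)\,p_\ell(c)^2\le9\,\frac{y_\ell}{(1+y_\ell)^2}.
\]
The $y_\ell$ at least double from one kept layer to the next. Hence $\sum_\ell\min(y_\ell,1/y_\ell)\le4$, and the middle expression sums to at most $36$.

For a lower bound, consider the last kept layer with $\eta_\ell\ge\max\{s,(c+s)/6\}$. It exists because the first layer qualifies, and it has $y_\ell\le6$. Either it is the last of all kept layers, or the next kept rate is below $c+s$. In both cases $y_\ell\ge1/40$, so this layer alone contributes at least $1/1100$.

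The matrix obtained by stacking the blocks $\sqrt{\eta_\ell}\,\bar P_\ell C_s^{1/2}$, $\ell\in\mathcal I_s$, thus has singular values between $1100^{-1/2}$ and $6$. By Eq.~\eqref{eq:Z}, noise in the trunk changes each block by
\[
\big(\sqrt{\eta_\ell}\,C^{-1/2}\bar X\big)\,Z\,\big(\bar XC^{-1/2}C_s^{1/2}\big).
\]
The first factor has norm at most $1$. The last has squared norm $\max_c(x^2+sp_\ell x)\le2$, because $sp_\ell\le\eta_\ell/H_\ell\le1$. By Eq.~\eqref{eq:zbound}, the stacked matrix changes by at most $150\sqrt2\,\delta_0$ in norm. For small enough $\delta_0$, its singular values lie in $[1/40,7]$.

We conclude that $2\gamma\,\I\le\mathcal K\le\I$ for an absolute constant $\gamma\le1/12$. For $s>\eta_1\ge\kappa/5$, the single layer obeys the same recursion with $\mathcal K=C_s/(\kappa+s)$. The spectrum of this matrix lies in $[1/6,1]$, so the same bounds hold.

In either the operator or the Frobenius norm, Eq.~\eqref{eq:Erec} now gives
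\[
\|E'\|\le(1-2\gamma+\delta)\|E\|+\delta .
\]
Taking $\delta_0\le\gamma$ and iterating from $E=\I$ proves the theorem.\hfill$\square$

\subsection{Proof of Corollary~\ref{co:gen}}\label{app:gen}

Let $s_0>s_1>\dots>s_{n_s}=0$ be the noise variances, so that $n_s=O(\Lambda)$. Set $h_j=s_j-s_{j+1}$ and $R_j=h_jC_{s_j}^{-1}$. By construction, $0\le R_j\le\I/2$.

By Theorem~\ref{th:readout}, $O(\Lambda)$ steps per level give errors $E_j$ with $\|E_j\|_F\le\varepsilon/n_s$. It suffices that $\delta$ be a small multiple of $\varepsilon/\Lambda^2$ throughout training. There are $O(\Lambda^2)$ steps in all, so Markov's inequality gives the stated batch size. We choose $n_\pi=O(\Lambda)$ such that $\sqrt N\,2^{-n_\pi}\le\varepsilon/n_s$.

The generated field is $C^{1/2}\mathcal G\,\xi$, where $\xi$ is standard normal and
\begin{align*}
\mathcal G&=\mathcal G_{n_s-1}\cdots\mathcal G_0\,\sqrt{s_0}\,C_{s_0}^{-1/2},\\
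\mathcal G_j&=C_{s_{j+1}}^{-1/2}\,\pi(h_jS^{(s_j)})\,C_{s_j}^{1/2}=(\I-R_j)^{-1/2}\,\pi\big(R_j(\I-E_j)\big).
\end{align*}
Write $\sqrt{1-x}=1-\sum_{i\ge1}b_ix^i$, with $b_i>0$ and $\sum_ib_i=1$. Since $\|R_j(\I-E_j)\|\le3/5$,
\[
\big\|\pi(R_j(\I-E_j))-\pi(R_j)\big\|_F\le\tfrac12\|E_j\|_F\sum_i i\,b_i\big(\tfrac35\big)^{i-1}\le\tfrac25\|E_j\|_F .
\]
The truncation error is $\|\pi(R_j)-(\I-R_j)^{1/2}\|_F\le\sqrt N\,2^{-n_\pi-1}$. Multiplying both errors by $\|(\I-R_j)^{-1/2}\|\le\sqrt2$ gives $\|\mathcal G_j-\I\|_F\le2\varepsilon/n_s$.

The initial factor differs from $\I$ by at most $\sqrt N\kappa/(2s_0)=\varepsilon/2$ in Frobenius norm. Therefore $\|\mathcal G-\I\|_F\le e^{5\varepsilon/2}-1$. The Kullback--Leibler divergence is
\[
\tfrac12\big[\tr(\mathcal G\mathcal G^\tp)-N-\log\det(\mathcal G\mathcal G^\tp)\big]
=O\big(\|\mathcal G\mathcal G^\tp-\I\|_F^2\big)=O(\varepsilon^2).
\]
Each configuration uses $n_sn_\pi=O(\Lambda^2)$ calls to the score.\hfill$\square$

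\begin{thebibliography}{99}
\bibitem{hohenberg} P.~C. Hohenberg and B.~I. Halperin, Theory of dynamic critical phenomena, Rev. Mod. Phys. \textbf{49}, 435 (1977).
\bibitem{swendsen} R.~H. Swendsen and J.-S. Wang, Nonuniversal critical dynamics in Monte Carlo simulations, Phys. Rev. Lett. \textbf{58}, 86 (1987).
\bibitem{batrouni} G.~G. Batrouni \emph{et al.}, Langevin simulations of lattice field theories, Phys. Rev. D \textbf{32}, 2736 (1985).
\bibitem{sohl} J. Sohl-Dickstein, E. Weiss, N. Maheswaranathan, and S. Ganguli, Deep unsupervised learning using nonequilibrium thermodynamics, ICML (2015).
\bibitem{song} Y. Song \emph{et al.}, Score-based generative modeling through stochastic differential equations, ICLR (2021).
\bibitem{tan} Y.-y. Tan, G. Aarts, D.~E. Habibi, B. Lucini, and L. Wang, Diffusion models for sampling near criticality in lattice field theories, arXiv:2607.08505.
\bibitem{perbost} A. Perbost, F. Bach, and P. Marion, Diffusion removes Langevin's conditioning dependence: A sharp Gaussian analysis, arXiv:2610.12052.
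\bibitem{delbono} L.~M. Del Bono, G. Biroli, P. Charbonneau, and M. Gabri\'e, Critical slowing down in training diffusion models, PRX Intelligence \textbf{1}, 023026 (2026), arXiv:2605.12597.
\bibitem{guth} F. Guth, S. Coste, V. De Bortoli, and S. Mallat, Wavelet score-based generative modeling, NeurIPS (2022).
\bibitem{marchand} T. Marchand, M. Ozawa, G. Biroli, and S. Mallat, Multiscale data-driven energy estimation and generation, Phys. Rev. X \textbf{13}, 041038 (2023).
\bibitem{fahlman} S.~E. Fahlman and C. Lebiere, The cascade-correlation learning architecture, Adv. Neural Inf. Process. Syst. \textbf{2} (1990).
\bibitem{bengio} Y. Bengio, P. Lamblin, D. Popovici, and H. Larochelle, Greedy layer-wise training of deep networks, Adv. Neural Inf. Process. Syst. \textbf{19} (2007).
\bibitem{bartlett} P.~L. Bartlett, D.~P. Helmbold, and P.~M. Long, Gradient descent with identity initialization efficiently learns positive definite linear transformations by deep residual networks, arXiv:1802.06093.
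\bibitem{shin} Y. Shin, Effects of depth, width, and initialization: A convergence analysis of layer-wise training for deep linear neural networks, arXiv:1910.05874.
\bibitem{saxe} A.~M. Saxe, J.~L. McClelland, and S. Ganguli, Exact solutions to the nonlinear dynamics of learning in deep linear neural networks, arXiv:1312.6120.
\bibitem{arora} S. Arora, N. Cohen, and E. Hazan, On the optimization of deep networks: Implicit acceleration by overparameterization, ICML (2018).
\bibitem{watanabe} T. Watanabe, R. Karakida, and J. Teramae, Depth improves training-time scaling for difficult tasks in deep linear networks, arXiv:2610.35514.
\bibitem{zhao} J. Zhao, S.~P. Singh, and A. Lucchi, Theoretical characterisation of the Gauss--Newton conditioning in neural networks, arXiv:2411.02139.
\bibitem{sharpness} Minimal sharpness of linear networks, arXiv:2612.07630.
\bibitem{schulz} G. Schulz, Iterative Berechnung der reziproken Matrix, Z. Angew. Math. Mech. \textbf{13}, 57 (1933).
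\bibitem{cardoso} J.-F. Cardoso and B.~H. Laheld, Equivariant adaptive source separation, IEEE Trans. Signal Process. \textbf{44}, 3017 (1996).
\bibitem{hyvarinen} A. Hyv\"arinen, Estimation of non-normalized statistical models by score matching, J. Mach. Learn. Res. \textbf{6}, 695 (2005).
\bibitem{vershynin} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
\end{thebibliography}

\end{document}
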